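\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\bN}{\mathbf N}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}

\begin{document}

\title[Lower bounds for Dunkl Schr\"odinger semigroups]
{A short proof of the lower bounds \\ for Dunkl Schr\"odinger semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h_t(\x,\y)$ be the heat kernel of the Dunkl Laplacian $\Delta_k$ on $\RN$, and let $k_t^{\{V\}}(\x,\y)$ be the heat kernel of $-\Delta_k+V$, where $V\geq 0$ is locally integrable. Dziuba\'nski and Hejna proved that
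$$h_{ct}(\x,\y)\leq Ck_t^{\{V\}}(\x,\y)$$
for some $C,c>0$ exactly when $V$ is Green bounded. We derive their theorem directly from R\"osler's integral formula for $h_t$. The proof needs no sharp estimates of $h_t$, no chaining, and no reduction to small or continuous potentials. It also shows that every $c<1$ is admissible.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Consider $-\Delta+V$ on $\RN$, $N\geq 3$, with a locally integrable potential $V\geq 0$. By a theorem of Semenov \cite{Sem}, its heat kernel has a Gaussian lower bound for all times precisely when the Newtonian potential of $V$ is bounded. Dziuba\'nski and Hejna \cite{DH} extended this theorem to Dunkl operators. In this note we give a simpler proof of their result.

Fix a normalized root system $R$ in $\RN$, with reflection group $G$, and a multiplicity function $k\geq 0$ (the definitions are recalled in Section~\ref{sec:prelim}). Put
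$$
dw(\x)=\prod_{\alpha\in R}|\langle \x,\alpha\rangle|^{k(\alpha)}\,d\x,\qquad
\bN=N+\sum_{\alpha\in R}k(\alpha),\qquad
d(\x,\y)=\min_{\sigma\in G}\|\sigma(\x)-\y\|,
$$
and write $B(\x,r)$ for closed Euclidean balls. The Dunkl Laplacian $\Delta_k$ generates the semigroup $H_t=e^{t\Delta_k}$ on $L^2(dw)$, whose kernel is denoted by $h_t(\x,\y)$. Given $0\leq V\in L^1_{\rm loc}(dw)$, let $k_t^{\{V\}}(\x,\y)$ be the kernel of $e^{-tL}$, where $L=-\Delta_k+V$ (see Section~\ref{sec:schr}), and let
$$
\mathbf GV(\x)=\int_0^\infty H_sV(\x)\,ds=\int_0^\infty\int_{\RN}h_s(\x,\y)V(\y)\,dw(\y)\,ds .
$$

\begin{theorem}\label{thm:main}
For $0\leq V\in L^1_{\rm loc}(dw)$ the following three conditions are equivalent.
\begin{enumerate}[(a)]
\item For some $C,c>0$,
$$h_{ct}(\x,\y)\leq Ck_t^{\{V\}}(\x,\y),\qquad \x,\y\in\RN,\ t>0.$$
\item For some $\delta>0$,
$$\int_{\RN}k_t^{\{V\}}(\x,\y)\,dw(\y)\geq\delta,\qquad \x\in\RN,\ t>0.$$
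\item $V$ is Green bounded\textup{:} $\sup_{\x\in\RN}\mathbf GV(\x)<\infty$.
\end{enumerate}
If they hold, then \textup{(a)} is true for every $c\in(0,1)$, with $C$ depending only on $N$, $R$, $k$, $c$, and an upper bound for $\mathbf GV$.
\end{theorem}

The equivalence is \cite[Theorem 1.1]{DH}. The assumptions $k>0$ and $\bN>2$ made there play no role below. The value $c=1$ cannot be included in general, as is shown in \cite{BDS} for $k\equiv0$ and $N\geq4$.

\begin{remark}\label{rem:green}
As in \cite{DH}, one may replace (c) by either of the conditions
\begin{align}
\sup_{\x\in\RN}\int_0^\infty\int_{\RN}\frac{e^{-d(\x,\y)^2/s}}{w(B(\x,\sqrt s))}\,V(\y)\,dw(\y)\,ds&<\infty,\tag{c$'$}\\
\sup_{\x\in\RN}\int_0^\infty\int_{\RN}\frac{e^{-\|\x-\y\|^2/s}}{w(B(\x,\sqrt s))}\,V(\y)\,dw(\y)\,ds&<\infty.\tag{c$''$}
\end{align}
We check this in Subsection~\ref{sub:green}.
\end{remark}

The difficult implication is (c)$\implies$(a). The proof in \cite{DH}, the only one we know of, rests on the sharp two-sided estimates of $h_t$ from \cite{DH-heat}, which involve sums over sequences of reflections. It treats small continuous potentials by a chain of balls, removes the smallness by the Feynman--Kac formula for the Dunkl process, and removes the continuity by smoothing $V$.

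We replace all of this by one estimate of the first term of the perturbation series,
\begin{equation}\label{eq:J}
J_t(\x,\y)=\int_0^t\int_{\RN}h_s(\x,\z)V(\z)h_{t-s}(\z,\y)\,dw(\z)\,ds .
\end{equation}
Namely, with $M$ a multiple of $\sup\mathbf GV$,
$$
J_t\leq Mh_{t+\varepsilon}+M\log(t/\varepsilon)\,h_t,\qquad 0<\varepsilon\leq t/2 .
$$
Jensen's inequality turns the logarithm into a factor $(\varepsilon/t)^M$ in a lower bound for $k_t^{\{V\}}$. Since this loss is only a power of $\varepsilon$, we need not compare $h_{t+\varepsilon}$ with $h_t$ at every time, which would call for precise information on $h_t$. One good time is enough, and we find it by maximizing a continuous function on an interval.

Several ingredients are borrowed. Lower bounds by Jensen's inequality in terms of $J_t/h_t$ are well known, see \cite{Zhang,BHJ,BDS}. The convexity behind Lemma~\ref{lem:mean} is classical for $k\equiv 0$; for Dunkl operators compare \cite{LQ}. Inequality \eqref{eq:short} is a variant of \cite[Proposition 7.5]{DH}, with the time $t+s$ in place of a multiple of $t$. The choice of the good time is the point-selection device familiar from geometric analysis. For the easy implications and for Remark~\ref{rem:green} we keep the standard arguments used in \cite{DH}. No result of \cite{DH} or \cite{DH-heat} is assumed.

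\section{Preliminaries}\label{sec:prelim}

From now on $C$ stands for positive constants that depend only on $N$, $R$, and $k$.

\subsection{Basic definitions}
For $\alpha\neq0$ let $\sigma_\alpha$ be the orthogonal reflection in $\alpha^\perp$. The set $R$ consists of finitely many vectors of length $\sqrt2$ and is invariant under $\sigma_\alpha$, $\alpha\in R$. These reflections generate the finite group $G$, and $k\colon R\to[0,\infty)$ is $G$-invariant. The Dunkl operators \cite{Dunkl} and the Dunkl Laplacian are
$$
T_jf(\x)=\partial_jf(\x)+\sum_{\alpha\in R}\frac{k(\alpha)}2\,\alpha_j\,\frac{f(\x)-f(\sigma_\alpha(\x))}{\langle\alpha,\x\rangle},
\qquad \Delta_k=\sum_{j=1}^NT_j^2 .
$$
The measure $w$ is $G$-invariant and doubling: $w(B(\x,2r))\leq Cw(B(\x,r))$.

\subsection{Dunkl heat semigroup}
We use the following results of R\"osler \cite{R98,R99,R03}. The kernel $h_t(\x,\y)$ is positive, smooth in $(t,\x,\y)$, symmetric in $\x,\y$, and
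\begin{equation}\label{eq:markov}
\int_{\RN}h_t(\x,\z)\,dw(\z)=1,\qquad \int_{\RN}h_s(\x,\z)h_t(\z,\y)\,dw(\z)=h_{s+t}(\x,\y).
\end{equation}
For each $\x$ there is a probability measure $\mu_\x$ on the convex hull of the orbit $G\x$ such that
\begin{equation}\label{eq:rosler}
h_t(\x,\y)=\boldsymbol c_k^{-1}(2t)^{-\bN/2}\int e^{-A(\x,\y,\eta)^2/4t}\,d\mu_\x(\eta),
\end{equation}
where $\boldsymbol c_k>0$ is a constant and
\begin{equation}\label{eq:A}
A(\x,\y,\eta)^2=\|\x\|^2+\|\y\|^2-2\langle\y,\eta\rangle=\|\x\|^2-\|\eta\|^2+\|\y-\eta\|^2 .
\end{equation}

The expression \eqref{eq:A} is affine in $\eta$ and equals $\|\sigma(\x)-\y\|^2$ at $\eta=\sigma(\x)$. Hence it is at least $d(\x,\y)^2$ on the support of $\mu_\x$, and \eqref{eq:rosler} gives
\begin{align}
h_s(\x,\y)&\leq (t/s)^{\bN/2}\,h_t(\x,\y)\qquad\text{for } 0<s\leq t,\label{eq:mono}\\
h_s(\x,\y)&\leq 2^{\bN/2}e^{-d(\x,\y)^2/8s}\,h_{2s}(\x,\y).\label{eq:gain}
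\end{align}

\subsection{A mean value inequality and rough heat kernel bounds}

\begin{lemma}\label{lem:mean}
Let $a,b\geq s>0$ and $\x,\y\in\RN$. If $F=h_a(\x,\cdot)$ or $F=h_a(\x,\cdot)h_b(\cdot,\y)$, then
$$
F(\z)\leq\frac{C}{w(B(\z,\sqrt s))}\int_{B(\z,\sqrt s)}F\,dw,\qquad \z\in\RN .
$$
\end{lemma}

\begin{proof}
By \eqref{eq:rosler}, the function $\z\mapsto\log h_a(\x,\z)+\|\z\|^2/4a$ differs by a constant from $\log\int e^{\langle\z,\eta\rangle/2a}\,d\mu_\x(\eta)$, which is convex by H\"older's inequality. So in both cases $\log F(\z)+\|\z\|^2/2s$ is convex and lies above its tangent planes. This means that
$$
\log F(\z')\geq\log F(\z)+\langle\nabla\log F(\z),\z'-\z\rangle-\|\z'-\z\|^2/2s .
$$
Thus $F\geq e^{-1/2}F(\z)$ on a half of the ball $B(\z,\sqrt s)$. This half-ball contains a ball of radius $\sqrt s/2$, so by doubling its measure is at least $C^{-1}w(B(\z,\sqrt s))$.
\end{proof}

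The next bounds are due to Anker, Dziuba\'nski, and Hejna \cite[Section 4]{ADH}. They follow quickly from Lemma~\ref{lem:mean}, so we include a proof.

\begin{lemma}\label{lem:gauss}
For $\x,\y\in\RN$ and $t>0$,
$$
C^{-1}\frac{e^{-\|\x-\y\|^2/2t}}{w(B(\x,\sqrt t))}\leq h_t(\x,\y)\leq C\,\frac{e^{-d(\x,\y)^2/8t}}{w(B(\x,\sqrt t))}.
$$
By symmetry, the balls may be centered at $\y$ instead.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:mean} and \eqref{eq:markov} give $h_{2t}(\y,\x)\leq C/w(B(\x,\sqrt t))$, and the upper bound follows from \eqref{eq:gain}.

On the diagonal we use the usual Cauchy--Schwarz argument. Define $\rho>0$ by $2^{\bN/2}e^{-\rho^2/8}=1/2$, and let $\Omega=\{\z:d(\x,\z)\leq\rho\sqrt t\}$. By \eqref{eq:gain} and \eqref{eq:markov}, the integral of $h_t(\x,\cdot)$ over $\RN\setminus\Omega$ is at most $1/2$. Therefore
$$
\frac14\leq\Big(\int_\Omega h_t(\x,\z)\,dw(\z)\Big)^2\leq w(\Omega)\,h_{2t}(\x,\x)\leq Cw(B(\x,\sqrt t))\,h_{2t}(\x,\x).
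$$
Since $\|\eta\|\leq\|\x\|$, formula \eqref{eq:A} shows that $A(\x,\y,\eta)^2\leq2A(\x,\x,\eta)^2+2\|\x-\y\|^2$. Hence $h_{4t}(\x,\y)\geq2^{-\bN/2}e^{-\|\x-\y\|^2/8t}h_{2t}(\x,\x)$. Now replace $t$ by $t/4$.
\end{proof}

\section{Schr\"odinger semigroups with non-negative potentials}\label{sec:schr}

For operators on $L^2(dw)$ we write $S\leq T$ if $Sf\leq Tf$ whenever $f\geq0$. When both have continuous kernels, this is equivalent to the same inequality between the kernels at every point.

\subsection{Bounded potentials}
Let $V\geq0$ be bounded and measurable, and set $K_t=e^{t(\Delta_k-V)}$. As for any bounded perturbation of a generator (see \cite{Davies}), the Trotter and Duhamel formulas hold in $L^2(dw)$:
\begin{equation}\label{eq:trotter}
K_tf=\lim_{n\to\infty}\big(H_{t/n}e^{-tV/n}\big)^nf,\qquad
H_tf-K_tf=\int_0^tH_sVK_{t-s}f\,ds .
\end{equation}
By the first one, $K_t$ decreases as $V$ increases, and $e^{-t\|V\|_\infty}H_t\leq K_t\leq H_t$.

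\begin{lemma}\label{lem:kernel}
The operator $K_t$ has a continuous kernel $k_t=k_t^{\{V\}}$ with $0\leq k_t\leq h_t$. For every ball $B$ and $s,t>0$,
\begin{equation}\label{eq:CK}
k_{t+s}(\x,\y)\geq\int_Bk_t(\x,\z)k_s(\z,\y)\,dw(\z).
\end{equation}
\end{lemma}

\begin{proof}
Let $0<\varepsilon<t/2$. By \eqref{eq:markov}, the map $\x\mapsto h_\varepsilon(\x,\cdot)$ is continuous into $L^2(dw)$. So $Q_\varepsilon=H_\varepsilon K_{t-2\varepsilon}H_\varepsilon$ has the continuous kernel $q_\varepsilon(\x,\y)=\langle K_{t-2\varepsilon}h_\varepsilon(\y,\cdot),h_\varepsilon(\x,\cdot)\rangle$. From
$0\leq e^{-2\varepsilon\|V\|_\infty}Q_\varepsilon\leq K_t\leq Q_\varepsilon\leq H_t$
we get $0\leq q_\varepsilon\leq h_t$ and
$$0\leq Q_\varepsilon-K_t\leq2\varepsilon\|V\|_\infty H_t .$$
Thus $|q_\varepsilon-q_{\varepsilon'}|\leq2\varepsilon\|V\|_\infty h_t$ for $\varepsilon'<\varepsilon$, and $q_\varepsilon$ converges locally uniformly as $\varepsilon\to0$. By dominated convergence the limit is a kernel of $K_t$. Finally, \eqref{eq:CK} expresses the inequality $K_{t+s}\geq K_t\chi_BK_s$.
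\end{proof}

We use Jensen's inequality in a linear form, which can be integrated.

\begin{lemma}\label{lem:jensen}
For $\Lambda\in\mathbb R$, $t>0$, and $0\leq f\in L^2(dw)$,
$$
K_tf\geq e^{-\Lambda}\Big(\Lambda H_tf-\int_0^tH_sVH_{t-s}f\,ds\Big).
$$
\end{lemma}

\begin{proof}
With $\z_0=\x$ we have
$$
\big(H_{t/n}e^{-tV/n}\big)^nf(\x)=\int_{(\RN)^n}e^{-\frac tn\sum_{j=1}^nV(\z_j)}f(\z_n)\prod_{j=1}^nh_{t/n}(\z_{j-1},\z_j)\,dw(\z_j).
$$
Since $e^{-a}\geq e^{-\Lambda}(\Lambda-a)$ for all real $a$, it follows that
$$
\big(H_{t/n}e^{-tV/n}\big)^nf\geq e^{-\Lambda}\Big(\Lambda H_tf-\frac tn\sum_{j=1}^nH_{jt/n}VH_{t-jt/n}f\Big).
$$
The last term is a Riemann sum of the continuous $L^2(dw)$-valued function $s\mapsto H_sVH_{t-s}f$ on $[0,t]$. Let $n\to\infty$ and apply \eqref{eq:trotter}.
\end{proof}

\subsection{Locally integrable potentials}
For $0\leq V\in L^1_{\rm loc}(dw)$, the operator $L$ is given by the closed, densely defined form $\|(-\Delta_k)^{1/2}f\|_{L^2(dw)}^2+\|V^{1/2}f\|_{L^2(dw)}^2$ on its maximal domain. This form is the increasing limit of the forms corresponding to $V_n=\min(V,n)$. Hence $e^{t(\Delta_k-V_n)}\to e^{-tL}$ strongly, by the monotone convergence theorem for forms \cite[Theorem 4.32]{Davies}. By dominated convergence, the decreasing limit
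\begin{equation}\label{eq:limit}
k_t^{\{V\}}(\x,\y)=\lim_{n\to\infty}k_t^{\{V_n\}}(\x,\y)
\end{equation}
is a kernel of $e^{-tL}$. This everywhere defined version is the one meant in Theorem~\ref{thm:main}, and also in \cite{DH}.

\section{Schr\"odinger semigroups with Green bounded potentials}

\subsection{Green bounded potentials}\label{sub:green}
We first justify Remark~\ref{rem:green}. After a linear change of the variable $s$ and an application of doubling, the lower bound of Lemma~\ref{lem:gauss} gives (c)$\implies$(c$''$), and the upper bound gives (c$'$)$\implies$(c). The implication (c$''$)$\implies$(c$'$) follows from the $G$-invariance of $w$ and
\begin{equation}\label{eq:orbit}
e^{-d(\x,\y)^2/s}\leq\sum_{\sigma\in G}e^{-\|\sigma(\x)-\y\|^2/s}.
\end{equation}

\subsection{The implications \texorpdfstring{(a)$\implies$(b) and (b)$\implies$(c)}{(a)=>(b) and (b)=>(c)}}
Integrating (a) in $\y$ and using \eqref{eq:markov}, we obtain (b).

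Assume (b), and let $K_t$ be the semigroup with potential $V_n$. For $f_m=\chi_{B(0,m)}$ and $0\leq g\in L^1(dw)\cap L^2(dw)$, the Duhamel formula gives
$$
\int_0^t\langle K_{t-s}f_m,V_nH_sg\rangle\,ds\leq\langle H_tf_m,g\rangle\leq\int_{\RN}g\,dw .
$$
As $m\to\infty$, the functions $K_{t-s}f_m$ increase to a limit which is at least $\delta$, because $k^{\{V_n\}}_{t-s}\geq k^{\{V\}}_{t-s}$. Since $g$ is arbitrary, $\int_0^tH_sV_n(\x)\,ds\leq1/\delta$ for almost every $\x$. Such points are dense, so by Fatou's lemma the bound holds for every $\x$. Letting $n,t\to\infty$, we get $\mathbf GV\leq1/\delta$. \qed

\subsection{The implication \texorpdfstring{(c)$\implies$(a)}{(c)=>(a)}}
Fix $\kappa>0$. Until the last paragraph of the proof, $V\geq0$ is a bounded measurable function with $\mathbf GV\leq\kappa$ everywhere. We write $c_\kappa$ for positive constants that depend only on $\kappa$, $N$, $R$, and $k$. Recall that $J_t$ was defined in \eqref{eq:J}.

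\begin{lemma}\label{lem:J}
There is a constant $M=C\kappa$ such that for $\x,\y\in\RN$ and $0<\varepsilon\leq t/2$,
$$
J_t(\x,\y)\leq Mh_{t+\varepsilon}(\x,\y)+M\log(t/\varepsilon)\,h_t(\x,\y).
$$
\end{lemma}

\begin{proof}
The substitution $s\mapsto t-s$ in \eqref{eq:J} interchanges $\x$ and $\y$, so it suffices to estimate the integral over $0<s\leq t/2$.

Let $0<s\leq\varepsilon$. Apply \eqref{eq:gain} to $h_s(\x,\z)$, and then Lemma~\ref{lem:mean} to $h_{2s}(\x,\cdot)h_{t-s}(\cdot,\y)$, whose integral over $\RN$ is $h_{t+s}(\x,\y)$. This gives the first inequality in
\begin{equation}\label{eq:short}
\begin{split}
h_s(\x,\z)h_{t-s}(\z,\y)&\leq Ch_{t+s}(\x,\y)\,\frac{e^{-d(\x,\z)^2/8s}}{w(B(\z,\sqrt s))}\\
&\leq Ch_{t+\varepsilon}(\x,\y)\sum_{\sigma\in G}h_{4s}(\sigma(\x),\z).
\end{split}
\end{equation}
The second follows from \eqref{eq:mono}, \eqref{eq:orbit}, the lower bound of Lemma~\ref{lem:gauss}, and doubling. Integrating against $V(\z)\,dw(\z)\,ds$, we see that these $s$ contribute at most $C\kappa\,h_{t+\varepsilon}(\x,\y)$.

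Let $\varepsilon<s\leq t/2$ and $F=h_s(\x,\cdot)h_{t-s}(\cdot,\y)$. Lemma~\ref{lem:mean} and the lower bound of Lemma~\ref{lem:gauss} give $F\leq CH_sF$. By \eqref{eq:mono},
$$sH_sV\leq2^{\bN/2}\int_s^{2s}H_rV\,dr\leq2^{\bN/2}\kappa .$$
Using the symmetry of $h_s$, we conclude that
$$
\int_{\RN}VF\,dw\leq C\int_{\RN}(H_sV)F\,dw\leq\frac{C\kappa}s\int_{\RN}F\,dw=\frac{C\kappa}s\,h_t(\x,\y).
$$
So these $s$ contribute at most $C\kappa\log(t/\varepsilon)\,h_t(\x,\y)$.
\end{proof}

\begin{corollary}\label{cor:lower}
For $\x,\y\in\RN$, $\lambda>0$, and $0<\varepsilon\leq t/2$,
\begin{equation}\label{eq:key}
k_t(\x,\y)\geq e^{-\lambda}(\varepsilon/t)^M\big(\lambda h_t(\x,\y)-Mh_{t+\varepsilon}(\x,\y)\big).
\end{equation}
In particular,
\begin{equation}\label{eq:near}
k_t(\x,\y)\geq\frac{c_\kappa}{w(B(\y,\sqrt t))}\qquad\text{if }\|\x-\y\|\leq\sqrt t .
\end{equation}
\end{corollary}

\begin{proof}
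The operator $\int_0^tH_sVH_{t-s}\,ds$ has the kernel $J_t$. So Lemma~\ref{lem:J} and Lemma~\ref{lem:jensen} with $\Lambda=\lambda+M\log(t/\varepsilon)$ give \eqref{eq:key} as an inequality between operators. Both sides of \eqref{eq:key} are continuous, hence it holds at every point.

If $\|\x-\y\|\leq\sqrt t$, then $h_{3t/2}(\x,\y)\leq C_1h_t(\x,\y)$ by Lemma~\ref{lem:gauss}, with $C_1=C_1(N,R,k)$. Taking $\varepsilon=t/2$ and $\lambda=1+C_1M$ in \eqref{eq:key}, we get $k_t(\x,\y)\geq c_\kappa h_t(\x,\y)$. Lemma~\ref{lem:gauss} now yields \eqref{eq:near}.
\end{proof}

\begin{proposition}\label{prop:final}
For $\x,\y\in\RN$ and $0<r\leq\tau$,
\begin{equation}\label{eq:final}
k_{\tau+2r}(\x,\y)\geq c_\kappa(r/\tau)^M\,h_\tau(\x,\y).
\end{equation}
\end{proposition}

\begin{proof}
Let $B=B(\y,\sqrt r)$ and $u(s)=\int_Bh_s(\x,\z)\,dw(\z)$. The function $u$ is positive and continuous, so
$$(\tau+r-s)^Mu(s),\qquad \tau\leq s\leq\tau+r,$$
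attains its maximum at some $t\in[\tau,\tau+r)$. Put $\varepsilon=(\tau+r-t)/2$; then $0<\varepsilon\leq r/2\leq t/2$. Comparing the maximum with the values at $s=t+\varepsilon$ and at $s=\tau$, we find that
$$
u(t+\varepsilon)\leq2^Mu(t),\qquad r^Mu(\tau)\leq(2\varepsilon)^Mu(t).
$$
Integrate \eqref{eq:key}, with $\lambda=1+2^MM$, over $B$ in the second variable. Since $t\leq2\tau$, the result is
$$
\int_Bk_t(\x,\z)\,dw(\z)\geq e^{-\lambda}\Big(\frac\varepsilon t\Big)^Mu(t)\geq e^{-\lambda}\Big(\frac r{4\tau}\Big)^Mu(\tau).
$$
The remaining time $t'=\tau+2r-t$ lies in $(r,2r]$. By \eqref{eq:near} and doubling, $k_{t'}(\z,\y)\geq c_\kappa/w(B)$ for $\z\in B$. Hence, by \eqref{eq:CK},
$$
k_{\tau+2r}(\x,\y)\geq\int_Bk_t(\x,\z)k_{t'}(\z,\y)\,dw(\z)\geq c_\kappa\Big(\frac r\tau\Big)^M\frac{u(\tau)}{w(B)} .
$$
Finally, $h_\tau(\x,\y)\leq Cu(\tau)/w(B)$ by Lemma~\ref{lem:mean} with $F=h_\tau(\x,\cdot)$ and $s=r$.
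\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $0\leq V\in L^1_{\rm loc}(dw)$ and $\mathbf GV\leq\kappa$. Then $\mathbf GV_n\leq\kappa$, so \eqref{eq:final} holds for all $k^{\{V_n\}}$ with the same constants. By \eqref{eq:limit} it holds for $k^{\{V\}}$. Given $c\in[1/3,1)$ and $t>0$, take $\tau=ct$ and $r=(1-c)t/2$ to obtain
$$
k_t^{\{V\}}(\x,\y)\geq c_\kappa(1-c)^M\,h_{ct}(\x,\y),\qquad \x,\y\in\RN .
$$
This is (a). The case $0<c<1/3$ follows from the case $c=1/3$ and \eqref{eq:mono}.
\end{proof}

\end{document}
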